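# Inducing Features with Prices: Efficient $\sqrt K$ Regret for Adversarial Linear MDPs with Bandit Feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** In an *adversarial linear MDP*, a learner acts for $K$ episodes in a Markov decision process whose transitions and losses are linear in known features. The transitions are unknown, an adversary changes the losses between episodes, and the learner observes only the losses it incurs. Regret $\tilde O(\sqrt K)$ is known to be achievable in exponential time. To our knowledge, the best bound for a polynomial-time algorithm is $\tilde O(K^{3/4})$.

We give a polynomial-time algorithm with regret $\tilde O(\sqrt K)$. It needs no simulator and no exploratory policy. Its guarantee holds with high probability against an adaptive adversary, even if only the *total* loss of each episode is revealed. We follow an approach that Roth, Ullman and Wu introduced for Stackelberg games: optimize over the responses of a follower, and find prices that induce each desired response. The same method gives $\tilde O(\sqrt K)$ regret and constraint violation when the learner must also obey an unknown constraint.

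## 1 Introduction

We study two problems in reinforcement learning.

1. **Adversarial losses with bandit feedback.** A learner repeatedly runs an $H$-step process on a large or infinite state space. The dynamics are fixed but unknown, and an adversary picks new losses for every episode. Both are linear in $d$ known features. The learner sees its own trajectory and its own loss. It wants to do nearly as well as the best fixed policy, using polynomial time.

2. **Adversarial losses under an unknown constraint.** Each episode also consumes a resource, at an unknown rate that is observed with noise. The learner wants to compete with the best policy that respects a budget, and to nearly respect that budget itself.

Both are bandit problems over the set of policies. Methods for bandit convex optimization do not apply directly, because the loss is not convex in the policy.

**Example 1.** Suppose the learner pays $1$ unless it takes a particular action at both steps of a two-step process. If it takes that action with probabilities $p_1$ and $p_2$, its expected loss is $1-p_1p_2$. This function is not convex.

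Existing efficient algorithms avoid the difficulty by running a separate learner at each state. A series of papers has lowered their regret for the first problem to $\tilde O(K^{3/4})$. Liu, Wei and Zimmert [LWZ24], who proved that bound, also obtained $\tilde O(\sqrt K)$ with exponential weights over exponentially many policies. This left open whether the optimal rate can be reached in polynomial time. We show that it can.

### 1.1 Our Results and Techniques

For the first problem we give a polynomial-time algorithm whose regret is, with high probability,
$$\tilde O\big((d^{7/2}H^{7/2}+d^3H^4)\sqrt K\big)$$
(Theorem 10). The dependence on $K$ is optimal up to logarithms, since two-armed bandits are a special case. For the second problem we bound both regret and violation by $\mathrm{poly}(d,H)\cdot\tilde O(\sqrt K)$ (Theorem 12). This needs no strictly feasible policy, and slack in one episode is not allowed to cancel a violation in another.

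Our starting point is the method of Roth, Ullman and Wu [RUW16]. They consider a seller whose profit is not concave in the prices but is concave in the bundle purchased. They run a noise-tolerant bandit algorithm over bundles, and they induce each queried bundle by adjusting prices according to excess demand.

In our setting a "bundle" is the expected feature vector of a policy, and every loss is linear in it. In Example 1 the relevant coordinate is $x=p_1p_2$, and the loss is $1-x$. The "buyer" is a planning algorithm, which receives a price for each feature and returns a cheap policy. Three obstacles remain.

First, the dynamics are unknown, so no planner can respond exactly. Learning them accurately in advance would cost about $K^{2/3}$ regret. We build a planner that errs only optimistically and reports a bound on its error. A single bound may be large, but the bounds of the policies we actually *execute* have a small sum.

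Second, the set of achievable feature vectors is unknown, and the planner's answers need not be optimal over any one convex set. Price adjustment still works. Given a target, it either finds a mixture of policies that approximately induces it, or finds a hyperplane separating it from all achievable vectors.

Third, the bandit algorithm must accept new hyperplanes at any time and tolerate the error in each induced point. We use the largest ellipsoid inside the current polytope, tilted by the estimated losses. New hyperplanes can only help the potential argument for this algorithm. We cancel the bias from inexact inducement by discounting past losses in proportion to the reported errors.

### 1.2 Related Work

Jin, Yang, Wang and Jordan [JYWJ20] obtained $\tilde O(\sqrt K)$ regret for linear MDPs with fixed losses. With adversarial losses, bandit feedback and no simulator, efficient algorithms have reached the exponents $14/15$ [LWL21], $8/9$ [DLWZ23], $6/7$ [SKM23] and $3/4$ [LWZ24]. Sherman et al. [SCKM24] reach $1/2$ when the entire loss function is revealed after each episode. Kong et al. [KZWL23] and Liu et al. [LWZ24] already view the problem as a linear bandit over expected features, but they enumerate policies.

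Two reductions to linear bandits are closest to ours. Cohen et al. [CKKM21] handle total-loss feedback in *tabular* MDPs through a linear bandit with distorted actions, and raise the learning rate to offset the distortion. They use an explicit polytope of plausible occupancy measures, whose size grows with the number of states. Van Erven et al. [EMOW25] reduce linear contextual bandits, which have no controlled transitions, to misspecified linear bandits. Recent work also gives $\sqrt K$ regret for linear bandits [W26] and for contextual bandits with i.i.d. contexts [BH26] from an optimization oracle. Unknown dynamics leave us without such an oracle.

Several of our ingredients have earlier sources. Matching features by repeated planning goes back to [AN04] and is used for constraints in [MBDDS19]. Procedures that either separate or decompose a point appear in [G17], error certificates for policies in [DLWB19], and softmax policies as a tool for uniform convergence in [GZS22]. Our loss estimator is that of [AHR08], and cutting planes with inscribed ellipsoids are due to [TKE88]. Our discounting, and the test that triggers extra discounts, adapt the increasing learning rates of [LLWZ20]; see also [ZL22].

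## 2 Preliminaries

We write $\|\cdot\|$ for the Euclidean or operator norm, $\mathbb B$ for the unit ball, and $\|x\|_\Lambda=\sqrt{x^\top\Lambda x}$. The notation $\tilde O$ hides logarithms of the problem parameters and of $1/\delta$. Running time counts operations on real numbers.

### 2.1 Concentration

**Lemma 1.** *The following hold for adapted sequences of length $K$.*

*(a) [APS11] Let $x_k\in\mathbb R^n$ be predictable with $\|x_k\|\le1$, and let $\Lambda_k=I+\sum_{j<k}x_jx_j^\top$. Then $\sum_k\|x_k\|^2_{\Lambda_k^{-1}}\le2n\ln(1+K)$. Suppose that, given the past, $\xi_k$ has mean zero and lies in an interval of length $2$. Then with probability $1-\delta$, for all $k$,*
$$\Big\|\sum_{j<k}x_j\xi_j\Big\|^2_{\Lambda_k^{-1}}\le n\ln(1+K)+2\ln(1/\delta).$$

*(b) Let $\xi_k\le B$ be martingale differences and let $0<\lambda\le1/B$. With probability $1-\delta$, for all $n$,*
$$\sum_{k\le n}\xi_k\le\lambda\sum_{k\le n}\mathbb E[\xi_k^2\mid\text{past}]+\ln(1/\delta)/\lambda.$$

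*(c) If $X_k\in[0,B]$, then with probability $1-\delta$ we have $\sum_k\mathbb E[X_k\mid\text{past}]\le2\sum_kX_k+2B\ln(1/\delta)$.*

Parts (b) and (c) are the standard supermartingale bounds that follow from $e^x\le1+x+x^2$ for $x\le1$, and from $e^{-x}\le1-x/2$ for $x\in[0,1]$.

### 2.2 Tilted Inscribed Ellipsoids

For a polytope $\mathcal P\subseteq[-2,2]^D$ with nonempty interior and a vector $G\in\mathbb R^D$, define
$$\Phi(G,\mathcal P)=\min\big\{\langle G,y\rangle-\ln\det A\ :\ A\succ0,\ \ y+A\mathbb B\subseteq\mathcal P\big\}.$$
Shrinking $\mathcal P$ can only increase $\Phi$. We call a feasible pair $(y,A)$ *near-optimal* if its value is within $1/(1600K)$ of the minimum.

This is the convex program for the largest inscribed ellipsoid, with a linear term added. If $\mathcal P$ contains a ball of radius $1/K$, the ellipsoid method [GLS88] finds a near-optimal pair in time polynomial in $D$, the number of constraints, and $\log(K+\|G\|)$.

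**Lemma 2.** *Every near-optimal pair $(y,A)$ has the following properties.*

*(a) If $\|Ag\|\le1/5$, then $\Phi(G+g,\mathcal P)\ge\Phi(G,\mathcal P)+\langle g,y\rangle-2\|Ag\|^2-1/K$.*

*(b) For all $u\in\mathcal P$, we have $\langle G,u-y\rangle\ge\frac12\|A^{-1}(u-y)\|-3D$.*

*(c) $\|AG\|\le2\sqrt D$.*

*(d) If $\mathcal P'\subseteq\mathcal P$ omits a point $y+\frac12Av$ with $\|v\|=1$, then $\Phi(G,\mathcal P')\ge\Phi(G,\mathcal P)+1/60$.*

The proof is in Appendix A. None of these bounds depends on the number of constraints.

## 3 Regret Minimization in Adversarial Linear MDPs

### 3.1 The Model and Problem Setup

There is a measurable state space, a set of $m$ actions, a horizon $H$ and a fixed initial state $s_1$. The learner can evaluate a feature map $\phi(s,a)\in\mathbb R^d$ with $\|\phi(s,a)\|\le1$. We make the usual assumptions.

**Assumption 3.1 (Transitions).** The transition kernel at step $h$ is $T_h(\cdot\mid s,a)=\langle\phi(s,a),\nu_h(\cdot)\rangle$. Here $\nu_h$ is an unknown vector of signed measures, and $\|\int f\,d\nu_h\|\le\sqrt d$ whenever $|f|\le1$.

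**Assumption 3.2 (Losses).** The loss at step $h$ of episode $k$ is $\langle\phi(s,a),\theta_{k,h}\rangle\in[-1,1]$, where $\|\theta_{k,h}\|\le\sqrt d$. The adversary may choose these vectors as a function of everything that happened before episode $k$.

In episode $k$ the learner draws a policy $\pi_k$ and executes it. It observes the trajectory and the sum of the $H$ losses. Let $V_k(\pi)$ be the expected total loss of a policy $\pi$ under the losses of episode $k$. The regret is
$$\mathrm{Reg}=\sum_{k=1}^KV_k(\pi_k)-\inf_\pi\sum_{k=1}^KV_k(\pi).$$

### 3.2 An Overview of Our Solution

The solution has three parts.

1. We write the loss as a linear function of a feature vector, and build a follower that responds to prices on the features (Section 3.3).
2. We adjust the prices until the follower's responses either induce a target vector or prove that it cannot be achieved (Section 3.4).
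3. We choose the targets with a bandit algorithm that tolerates the errors of the second part (Section 3.5).

### 3.3 Expressing the Loss as a Function of the Features

Let $D=dH$, and view $\mathbb R^D$ as $H$ blocks of length $d$. Let $\psi_h(s,a)$ equal $\phi(s,a)/\sqrt H$ in block $h$ and zero elsewhere. Define
$$\mu(\pi)=\mathbb E_\pi\sum_{h=1}^H\psi_h(s_h,a_h),\qquad M=\{\mu(\pi):\pi\text{ a policy}\}\subseteq\mathbb B.$$
Let $\theta_k=(\theta_{k,1},\dots,\theta_{k,H})/\sqrt H$, so that $\|\theta_k\|\le L:=\sqrt d$. Then
$$V_k(\pi)=H\langle\theta_k,\mu(\pi)\rangle .$$
The observed total loss, divided by $H$, is a number $c_k\in[-1,1]$ with conditional mean $\langle\theta_k,\mu(\pi_k)\rangle$.

We cannot optimize over $M$, so we ask for something weaker.

**Definition 3.** A *follower* is a procedure that, in each episode, maps any unit price vector $w$ to an *answer* $(\pi,z,b)$. Here $\pi$ is a policy, $z\in\mathbb R^D$, and $b\in[0,2]$ is the *certificate*. Suppose that in every episode $k$ the learner executes the policy of one answer received in that episode, and let $b_k$ be its certificate. The follower is *$\Gamma$-reliable* if, for every such learner, the following hold with probability $1-\delta$.

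- **(F1)** Every answer satisfies $\langle w,z\rangle\le\langle w,u\rangle$ for all $u\in M$.
- **(F2)** Every answer satisfies $\|z-\mu(\pi)\|\le b$.
- **(F3)** $\sum_kb_k^2\le\Gamma$.

The requirement $b\le2$ costs nothing. An answer with $b>2$ can be *truncated* to $(\pi,-w,2)$, which satisfies (F1) and (F2) because $M\subseteq\mathbb B$.

We build a follower from least-squares value iteration with vector values. Fix an episode $k$ and a step $h$. For $j<k$, let $\phi_j$ and $s'_j$ be the feature vector and the next state seen at step $h$ of episode $j$. Put
$$\Lambda_h=I+\sum_{j<k}\phi_j\phi_j^\top,\qquad n_h(s,a)=\|\phi(s,a)\|_{\Lambda_h^{-1}}.$$
For a scalar or vector function $f$, let $T_hf(s,a)$ be its expectation at the next state. We estimate this by
$$\hat T_hf(s,a)=\sum_{j<k}f(s'_j)\,\phi_j^\top\Lambda_h^{-1}\phi(s,a).$$
Let $\Pi_h$ denote projection onto the centered ball of radius $R_h=\sqrt{(H-h+1)/H}$. Set $\tau=1/(HK\ln(2m))$ and $\beta=C_0d\sqrt{\ln(2dHKm/\delta)}$, where $C_0$ is a large absolute constant.

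> **Algorithm 1: Respond$(w)$**
>
> Set $F_{H+1}=0$ and $U_{H+1}=0$. For $h=H,\dots,1$ define:
>
> - $F_h(s,a)=\Pi_h\big[\psi_h(s,a)+\hat T_hF_{h+1}(s,a)\big]$;
> - $U_h(s,a)=2\beta n_h(s,a)+\hat T_hU_{h+1}(s,a)$, clipped to $[0,2]$;
> - $Q_h(s,a)=\langle w,F_h(s,a)\rangle-U_h(s,a)$;
> - $\pi_h(a\mid s)\propto\exp(-Q_h(s,a)/\tau)$;
> - $F_h(s)$ and $U_h(s)$ as the averages of $F_h(s,a)$ and $U_h(s,a)$ over $a\sim\pi_h(\cdot\mid s)$.
>
> Let $z=F_1(s_1)-(U_1(s_1)+1/K)\,w$ and $b=2U_1(s_1)+1/K$.
>
> **Output** $(\pi,z,b)$, truncated if $b>2$.

The function $F_h$ estimates the features still to be collected, and $U_h$ bounds the error of that estimate. The recursion evaluates them only at $s_1$ and at stored next states, so it takes time $\mathrm{poly}(d,H,K,m)$.

**Lemma 4.** *With probability $1-\delta/2$, for all episodes, all unit vectors $w$ and all $h,s,a$,*
$$\|(\hat T_h-T_h)F_{h+1}(s,a)\|\le\beta n_h(s,a),\qquad|(\hat T_h-T_h)U_{h+1}(s,a)|\le\beta n_h(s,a).$$

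The proof is a covering argument, given in Appendix B.

**Theorem 5.** *Respond is a $\Gamma$-reliable follower with $\Gamma=\tilde O(d^3H^2)$.*

*Proof.* Assume the event of Lemma 4. By induction, $F_{h+1}$ is supported on blocks $h+1,\dots,H$ and has norm at most $R_{h+1}$. Hence $\|\psi_h+T_hF_{h+1}\|\le R_h$, and the projection cannot increase the distance to this vector. At every $(s,a)$ we therefore have
$$\|F_h-\psi_h-T_hF_{h+1}\|\le\beta n_h,\tag{1}$$
$$\min\{2,\ \beta n_h+T_hU_{h+1}\}\le U_h\le3\beta n_h+T_hU_{h+1}.\tag{2}$$

*(F1).* Let $Q_h^*,V_h^*\in[-1,1]$ be the optimal values for the losses $\langle w,\psi_h\rangle$. Let $W_h(s)=\langle w,F_h(s)\rangle-U_h(s)$. We claim that
$$W_h\le V_h^*+(H-h+1)\tau\ln m.$$
This holds at $h=H+1$. Assume it at $h+1$. If $U_h(s,a)=2$, then $Q_h(s,a)\le-1\le Q^*_h(s,a)$. Otherwise (1) and (2) give, at $(s,a)$,
$$Q_h\le\langle w,\psi_h\rangle+T_hW_{h+1}\le Q_h^*+(H-h)\tau\ln m.$$
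The softmax rule satisfies $W_h(s)\le\min_aQ_h(s,a)+\tau\ln m$, which proves the claim. Thus
$$\langle w,z\rangle=W_1(s_1)-1/K\le V_1^*(s_1)=\inf_{u\in M}\langle w,u\rangle.$$

*(F2).* Let $F_h^\pi$ be the true expected features collected by $\pi$ from step $h$ on. We show by backward induction that $\|F_h-F_h^\pi\|\le U_h$. If $U_h(s,a)=2$, this holds because both vectors lie in $\mathbb B$. Otherwise (1) and (2) give, at $(s,a)$,
$$\|F_h-F_h^\pi\|\le\beta n_h+T_hU_{h+1}\le U_h.$$
Averaging over actions gives the same bound at states. It follows that $\|z-\mu(\pi)\|\le2U_1(s_1)+1/K$.

*(F3).* Unrolling the upper bound in (2) gives $U_1(s_1)\le3\beta\,\mathbb E_\pi\sum_hn_h(s_h,a_h)$. Let $X_k\in[0,H]$ be the sum of $n_h^2$ along the trajectory of episode $k$. By Cauchy–Schwarz,
$$b_k^2\le72\beta^2H\,\math{}\mathbb E[X_k\mid\text{past},\pi_k]+2/K^2.$$
Lemma 1(a) gives $\sum_kX_k\le2dH\ln(1+K)$. By Lemma 1(c), with probability $1-\delta/2$ we get $\sum_kb_k^2=\tilde O(\beta^2dH^2)=\tilde O(d^3H^2)$. ∎

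### 3.4 Converting Target Features to Policies

We now induce a target vector $y$ by raising the price of every feature that the follower overuses. The procedure uses computation only and consumes no episodes. From here on, $r=1/K$.

> **Algorithm 2: Induce$(y)$**, for $y\in[-2,2]^D$
>
> Set $p_0=0$ and $N=25DK^2$. For $t=1,\dots,N$:
>
> 1. Let $w_t=p_{t-1}/\|p_{t-1}\|$, or any unit vector if $p_{t-1}=0$.
> 2. Obtain the follower's answer $(\pi^t,z^t,b^t)$ to $w_t$.
> 3. If $\langle w_t,z^t-y\rangle>r$, **output the cut** $\{x:\langle w_t,x\rangle\ge\langle w_t,z^t\rangle-r\}$ and stop.
> 4. Otherwise set $p_t=p_{t-1}+(z^t-y)$.
>
> **Output the list** of all $N$ answers.

**Theorem 6.** *Assume (F1) and (F2). If Induce$(y)$ outputs a cut, then the cut contains $M+r\mathbb B$ and omits $y$. If it outputs a list, then*
$$\Big\|\frac1N\sum_t\mu(\pi^t)-y\Big\|\le2r+\frac1N\sum_tb^t .$$

*Proof.* The statement about cuts follows from (F1) and the test in step 3.

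Suppose no cut is found. By (F2) we have $\|z^t\|\le3$, so $\|z^t-y\|\le5\sqrt D$. Since the test in step 3 failed,
$$\|p_t\|^2\le\|p_{t-1}\|^2+2r\|p_{t-1}\|+25D\le(\|p_{t-1}\|+r)^2+25D.$$
Induction gives $\|p_t\|\le rt+5\sqrt{Dt}$. The average of the $z^t$ is therefore within $\|p_N\|/N\le2r$ of $y$. Now apply (F2). ∎

### 3.5 Regret Minimization

Let $\iota=C_1\ln(2DK/\delta)$, where $C_1$ is a large absolute constant. We may assume $K\ge4D^2\iota$, since otherwise any policies have regret at most $2HK\le4HD\sqrt{K\iota}$. Set
$$\eta=\frac1{256\,D^{3/2}\big(L+\sqrt{K\iota}\big)},\qquad\varepsilon_0=16\,\eta D\sqrt{K\iota}.$$

> **Algorithm 3: Lead**
>
> Start with $G_1=0$, $\mathcal P=\mathcal P_0=[-2,2]^D$ and $Z=I_{D+1}$. For $k=1,\dots,K$:
>
> 1. Compute a near-optimal pair $(y,A)$ for $(G_k,\mathcal P)$. Run Induce$(y+\frac12Av)$ for each $v\in\{\pm e_1,\dots,\pm e_D\}$. If any call outputs a cut, intersect $\mathcal P$ with it and repeat this step. Otherwise set $(y_k,A_k,\mathcal P_k)=(y,A,\mathcal P)$.
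> 2. Let $\bar b_k$ be the root mean square of the certificates in the $2D$ lists. Set $\sigma_k=\bar b_k+2r$.
> 3. Draw $v_k$ uniformly, and then draw an answer uniformly from its list. Execute that answer's policy $\pi_k$ and observe $c_k$. Set $\hat\theta_k=2Dc_kA_k^{-1}v_k$.
> 4. Let $J_k=[\,I\ \ {-y_k}\,]^\top A_k^{-2}\,[\,I\ \ {-y_k}\,]$. If $J_k\preceq Z$, set $\chi_k=0$. Otherwise set $\chi_k=1$ and add $J_k$ to $Z$.
> 5. Set $\varepsilon_k=4\eta L\sqrt D\,\sigma_k+\chi_k\varepsilon_0$ and $G_{k+1}=(1-\varepsilon_k)G_k+\eta\hat\theta_k$.

Let $\mathbb E_k$ denote expectation given $\theta_k$ and everything before step 3 of episode $k$. For a point $u$, define
$$\rho_k(u)=\|A_k^{-1}(u-y_k)\|,\qquad\xi_k(u)=\langle\hat\theta_k-\mathbb E_k\hat\theta_k,\ u-y_k\rangle.$$
The next lemma shows that both the bias and the noise of the estimate grow with $\rho_k(u)$. By Lemma 2(b), discounting $G_k$ earns a credit that also grows with $\rho_k(u)$. The first term of $\varepsilon_k$ will pay for the bias, and the second for the noise.

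**Lemma 7.** *For every $u$ we have $|\xi_k(u)|\le4D\rho_k(u)$ and $\mathbb E_k\xi_k(u)^2\le4D\rho_k(u)^2$. If (F1) and (F2) hold in episode $k$, then also*
$$\|\mathbb E_k\mu(\pi_k)-y_k\|\le\sigma_k,\qquad|\langle\mathbb E_k\hat\theta_k-\theta_k,\ u-y_k\rangle|\le2L\sqrt D\,\sigma_k\rho_k(u).$$

*Proof.* Let $x=A_k^{-1}(u-y_k)$, so that $\langle\hat\theta_k,u-y_k\rangle=2Dc_k\langle v_k,x\rangle$. The first two bounds follow from $|c_k|\le1$ and $\mathbb E_kv_kv_k^\top=I/D$.

Write $\mathbb E_k[\mu(\pi_k)\mid v_k=v]=y_k+\frac12A_kv+\Delta_v$. Theorem 6, with the inequalities of Minkowski and Jensen, gives $\mathbb E_v\|\Delta_v\|^2\le\sigma_k^2$. Averaging over $v$ proves the third bound. Finally,
$$\mathbb E_k\hat\theta_k=\theta_k+2DA_k^{-1}\,\mathbb E_v\big[v\langle\theta_k,\Delta_v\rangle\big].$$
By Cauchy–Schwarz, $\big|\mathbb E_v\langle v,x\rangle\langle\theta_k,\Delta_v\rangle\big|\le(\|x\|/\sqrt D)\,L\sigma_k$, which proves the last bound. ∎

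We now fix the event on which the analysis takes place. Let $\kappa=36D^3K^2$ and fix a point $u_0\in M$. Let $\mathcal U$ consist of the $2D$ points $u_0\pm re_i$, together with an $r$-net of $M$ that lies in $M$, contains $u_0$, and has at most $(3K)^D$ points. Let $\mathcal E$ be the event that (F1)–(F3) hold and that
$$\sum_{k\le n}\xi_k(u)\,\mathbf 1[\rho_k(u)\le R]\le4DR\sqrt{K\iota}\tag{3}$$
for all $n\le K$, all $u\in\mathcal U$, and all powers of two $R\in[1,8\sqrt D\kappa]$.

For each pair $(u,R)$, apply Lemma 1(b) with $\lambda=\sqrt{\iota/(4K)}/R$. This choice is allowed because $K\ge4D^2\iota$. It shows that (3) fails with probability at most $e^{-D\iota}$. For large $C_1$, a union bound gives $\Pr[\mathcal E]\ge1-2\delta$.

On $\mathcal E$, Theorem 6 shows that $\mathcal P$ always contains $M+r\mathbb B\supseteq\mathcal U$. The ball $u+r\mathbb B$ is then a feasible ellipsoid for every $u\in M$. Hence
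$$\langle G,u\rangle-\Phi(G,\mathcal P)\ge-D\ln K\qquad\text{for all }u\in M\text{ and all }G.\tag{4}$$

Outside $\mathcal E$, step 1 might not terminate. We cut it off at the time bound of Lemma 9 and execute arbitrary answers afterwards. The martingales of this subsection are stopped at that point.

Our potential is $\Psi_n(u)=\langle G_{n+1},u\rangle-\Phi(G_{n+1},\mathcal P_n)$.

**Lemma 8.** *Suppose that $\mathcal E$ holds, and that episodes $1,\dots,n$ are completed with $\|A_k^{-1}\|\le\kappa$. Then for every $u\in\mathcal U$,*
$$\Psi_n(u)\le\eta\sum_{k\le n}\langle\theta_k,u-y_k\rangle+4D+4D\sum_{k\le n}\varepsilon_k\le5DK.$$

*Proof.* We omit $u$ from the notation for $\Psi$, $\rho$ and $\xi$. Since $\sigma_k\le4$, the choice of $\eta$ gives $\varepsilon_0,\varepsilon_k\le1/(16\sqrt D)$. Let $g_k=G_{k+1}-G_k=\eta\hat\theta_k-\varepsilon_kG_k$. By Lemma 2(c),
$$\|A_kg_k\|\le2\eta D+2\varepsilon_k\sqrt D\le1/5,\qquad2\|A_kg_k\|^2\le16\eta^2D^2+D\varepsilon_k\le1/K+D\varepsilon_k.$$
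Lemma 2(a) and the inclusion $\mathcal P_k\subseteq\mathcal P_{k-1}$ therefore give
$$\Psi_k\le\Psi_{k-1}+\langle g_k,u-y_k\rangle+D\varepsilon_k+2/K.$$
By Lemmas 7 and 2(b),
$$\begin{aligned}\langle g_k,u-y_k\rangle&\le\eta\langle\theta_k,u-y_k\rangle+2\eta L\sqrt D\,\sigma_k\rho_k+\eta\xi_k-\varepsilon_k(\rho_k/2-3D)\\&=\eta\langle\theta_k,u-y_k\rangle+\eta\xi_k-\tfrac12\varepsilon_0\chi_k\rho_k+3D\varepsilon_k.\end{aligned}\tag{5}$$
So the bias cancels exactly.

It remains to cancel the noise. Let $\bar u=(u,1)$, so that $\rho_k^2=\bar u^\top J_k\bar u$ and $\|\bar u\|\le3$. After step 4 of episode $k$ we have $J_k\preceq Z=I+\sum_{j\le k}\chi_jJ_j$. Consequently
$$\max_{k\le n}\rho_k\le3+\sum_{k\le n}\chi_k\rho_k.$$
Also $\rho_k\le4\sqrt D\kappa$, because $u$ and $y_k$ lie in $[-2,2]^D$. Apply (3) with the least power of two $R\ge\max\{1,\max_{k\le n}\rho_k\}$. This gives
$$\eta\sum_{k\le n}\xi_k\le\tfrac12\varepsilon_0\Big(3+\sum_{k\le n}\chi_k\rho_k\Big)\le1+\tfrac12\varepsilon_0\sum_{k\le n}\chi_k\rho_k.\tag{6}$$

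An ellipsoid inside $[-2,2]^D$ has $\det A\le2^D$ by Hadamard's inequality, so $\Psi_0\le D$. Summing the recurrence and using (5) and (6) proves the first inequality, with constant term $D+3\le4D$. The second follows from $\eta\langle\theta_k,u-y_k\rangle\le4\eta L\sqrt D\le1/64$ and $\varepsilon_k\le1/16$. ∎

The same bound keeps the ellipsoids from degenerating and limits the number of cuts.

**Lemma 9.** *On $\mathcal E$, every episode makes at most $360DK$ cuts and satisfies $\|A_k^{-1}\|\le\kappa$. Moreover $\sum_k\chi_k\le D\iota$. The algorithm uses $\mathrm{poly}(D,K)$ operations and calls to the follower.*

*Proof.* Suppose the first claim holds for episodes $1,\dots,n$, where $n\ge0$. By Lemma 8, throughout step 1 of episode $n+1$,
$$\langle G_{n+1},u\rangle-\Phi(G_{n+1},\mathcal P)\le5DK\qquad\text{for all }u\in\mathcal U.\tag{7}$$
Each cut lowers the left side by at least $1/60$, by Lemma 2(d). Comparing with (4) at $u_0$ shows that there are at most $360DK$ cuts.

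Let $(y,A)$ be the final pair of this step, and let $\gamma=\|A^{-1}\|$. Some coordinate $i$ has $\|A^{-1}e_i\|\ge\gamma/\sqrt D$. By the triangle inequality, one of the two points $u=u_0\pm re_i$ has $\|A^{-1}(u-y)\|\ge\gamma/(K\sqrt D)$. Since $(y,A)$ is feasible, (7) and Lemma 2(b) give
$$5DK\ge\langle G_{n+1},u-y\rangle+\ln\det A\ge\frac{\gamma}{2K\sqrt D}-3D-D\ln\gamma.$$
Using $\ln\gamma\le\sqrt\gamma$, we get $\gamma\le16D^{3/2}K^2+2D^{3/2}K\sqrt\gamma$. This implies $\gamma\le32D^{3/2}K^2+4D^3K^2\le\kappa$, which completes the induction.

Whenever $\chi_k=1$, the matrix $Z^{-1/2}J_kZ^{-1/2}$ has an eigenvalue above $1$ before the update. So $\det Z$ at least doubles. Since $\|J_k\|\le5D\kappa^2$,
$$\sum_k\chi_k\le(D+1)\log_2(1+5DK\kappa^2)\le D\iota.$$

Finally, $\|G_{k+1}\|\le\kappa(\|A_kG_k\|+\|A_kg_k\|)\le3\sqrt D\kappa$. The polytope has $O(DK^2)$ constraints and contains a ball of radius $1/K$. Each program in step 1 can therefore be solved in polynomial time. ∎

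**Theorem 10.** *Under Assumptions 3.1 and 3.2, Lead with the follower Respond runs in time $\mathrm{poly}(d,H,K,m)$. With probability at least $1-4\delta$,*
$$\mathrm{Reg}=\tilde O\big((d^{7/2}H^{7/2}+d^3H^4)\sqrt K\big).$$

*Proof.* The running time follows from Lemma 9. Since $\mathbb E_kb_k^2=\bar b_k^2$, Lemma 1(c) and (F3) show that, on $\mathcal E$ and outside an event of probability $\delta$,
$$\sum_k\sigma_k\le2+\sqrt{K(2\Gamma+8\iota)}.\tag{8}$$

Let $u$ be a point of the net. Combining (4), Lemma 8 with $n=K$, and the bound on $\sum_k\chi_k$ gives
$$\sum_k\langle\theta_k,y_k-u\rangle\le\frac{D\ln K+4D}\eta+16LD^{3/2}\sum_k\sigma_k+64D^3\iota^{3/2}\sqrt K.$$
Passing from the net to an arbitrary $u\in M$ adds at most $KLr=L$. By Lemma 7 and Azuma's inequality, outside a further event of probability $\delta$,
$$\sum_k\langle\theta_k,\mu(\pi_k)-y_k\rangle\le L\sum_k\sigma_k+\sqrt{2K\iota}.$$

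Add these bounds, substitute (8) and the value of $\eta$, and use $D\iota\le\sqrt{K\iota}$. We obtain
$$\sup_{u\in M}\sum_k\langle\theta_k,\mu(\pi_k)-u\rangle=O\Big(LD^{3/2}\sqrt{K(\Gamma+\iota)}+D^3\iota^{3/2}\sqrt K\Big).\tag{9}$$
The regret is $H$ times the left side. Substituting $D=dH$, $L=\sqrt d$ and $\Gamma=\tilde O(d^3H^2)$ completes the proof. ∎

## 4 A General Framework for Optimistic Followers

Sections 3.4 and 3.5 use the MDP only through Definition 3. We record the general statement, which also allows linear constraints on the features.

An *instance* consists of a set of decisions and an unknown map $\mu$ from decisions to $\mathbb B\subset\mathbb R^D$, with image $M$. In round $k$ an adaptive adversary picks $\theta_k$ with $\|\theta_k\|\le L$, where $L\ge1$, and with $|\langle\theta_k,u\rangle|\le1$ on $M$. The learner picks a decision $\pi_k$ and observes $c_k\in[-1,1]$ with conditional mean $\langle\theta_k,\mu(\pi_k)\rangle$.

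**Theorem 11.** *Suppose the instance has a $\Gamma$-reliable follower and $K\ge4D^2\iota$. Let $\mathcal P_0\subseteq[-2,2]^D$ be a known polytope that contains $M_0+r\mathbb B$ for some fixed nonempty set $M_0\subseteq M$. Then Lead, started from $\mathcal P_0$, uses polynomially many operations and calls to the follower. With probability $1-4\delta$, it satisfies (9) with the supremum taken over $M_0$, and*
$$\sum_k\mathrm{dist}\big(\mathbb E_k\mu(\pi_k),\mathcal P_0\big)\le2+\sqrt{K(2\Gamma+8\iota)}.$$

*Proof.* Take $u_0$ and the net inside $M_0$. On $\mathcal E$, every polytope then contains $M_0+r\mathbb B$, so (4) holds on $M_0$. The proofs of Lemmas 7–9 and of (8) and (9) apply unchanged. The last bound follows from $y_k\in\mathcal P_0$, Lemma 7 and (8). ∎

## 5 Learning Under an Unknown Constraint

We return to the second problem of the introduction. Let $\bar\psi_k=\sum_h\psi_h(s_h,a_h)\in\mathbb B$ be the feature vector of the trajectory in episode $k$.

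**Assumption 5.1.** After each episode the learner observes a consumption $o_k\in[-1,1]$. Given the past and the trajectory, its mean is $\langle q,\bar\psi_k\rangle$, for a fixed unknown vector $q$ with $\|q\|\le\sqrt d$. A budget $\alpha$ is known. At least one policy is *feasible*, meaning that $\langle q,\mu(\pi)\rangle\le\alpha$.

We measure regret against the best feasible policy. The *violation* is
$$\sum_k\big(\mathbb E_k\langle q,\mu(\pi_k)\rangle-\alpha\big)_+ ,$$
which charges the learner's randomized policy separately in each episode.

**Theorem 12.** *Under Assumptions 3.1, 3.2 and 5.1, there is a polynomial-time algorithm that, with probability $1-O(\delta)$, has regret $\tilde O(d^{9/2}H^{9/2}\sqrt K)$ and violation $\tilde O(d^{5/2}H^2\sqrt K)$.*

*Proof.* We treat consumption as one more feature. Let
$$\mu^+(\pi)=\big(\mu(\pi),\langle q,\mu(\pi)\rangle\big)/\sqrt2,$$
which lies in the unit ball of $\mathbb R^{D+1}$. We build a follower for $\mu^+$.

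Let $\Sigma_k=I+\sum_{j<k}\bar\psi_j\bar\psi_j^\top$ and $\hat q_k=\Sigma_k^{-1}\sum_{j<k}o_j\bar\psi_j$. By Lemma 1(a), with probability $1-\delta$, for all $k$,
$$\|\hat q_k-q\|_{\Sigma_k}\le\beta':=\sqrt d+\sqrt{D\ln(1+K)+2\ln(1/\delta)}.$$
Let $q^1,\dots,q^{2D}$ be the points $\hat q_k\pm\sqrt D\beta'\Sigma_k^{-1/2}e_i$. Their convex hull contains $q$, and each satisfies $\|q^i-q\|_{\Sigma_k}\le2\sqrt D\beta'$.

Given a unit price vector $(w,w_0)$, call Respond on the direction of $w+w_0q^i$ for each $i$, using any direction if this vector is zero. Let $(\pi,z,b)$ be the answer that minimizes $\langle w+w_0q^i,z\rangle$, and let $i$ be its index. Return $\pi$ with
$$z^+=\big(z,\langle q^i,z\rangle\big)/\sqrt2,\qquad b^+=(1+\sqrt d)\,b+2\sqrt D\beta'\|z\|_{\Sigma_k^{-1}},$$
truncated if $b^+>2$. We check the three properties.

- **(F1).** For each $u\in M$, some index $j$ has $\langle w+w_0q^j,u\rangle\le\langle w+w_0q,u\rangle$, because $q$ is in the convex hull. Now apply (F1) for Respond at index $j$, and the choice of $i$.
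- **(F2).** This follows from $\|z-\mu(\pi)\|\le b$ and $|\langle q^i,z\rangle-\langle q,\mu(\pi)\rangle|\le|\langle q^i-q,z\rangle|+\sqrt d\,b$.
- **(F3).** For the executed answer, $\|z\|_{\Sigma_k^{-1}}\le b_k+\|\mu(\pi_k)\|_{\Sigma_k^{-1}}$. By Jensen's inequality and Lemma 1(a) and (c), $\sum_k\|\mu(\pi_k)\|^2_{\Sigma_k^{-1}}=\tilde O(D)$ with probability $1-\delta$. Hence $\sum_k(b_k^+)^2=\tilde O(D^2(\Gamma+D))=\tilde O(d^5H^4)$.

Apply Theorem 11 in dimension $D+1$ with loss vectors $(\sqrt2\,\theta_k,0)$. Let $M_0$ be the image of the feasible policies, and let
$$\mathcal P_0=\{x\in[-2,2]^{D+1}:x_{D+1}\le\alpha/\sqrt2+r\}.$$
Multiplying (9) by $H$ gives the regret bound. The violation in episode $k$ is at most $\sqrt2\,\big(\mathrm{dist}(\mathbb E_k\mu^+(\pi_k),\mathcal P_0)+r\big)$, which gives the violation bound. If $K$ is too small for Theorem 11, both bounds hold trivially. ∎

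## 6 Conclusion

Adversarial linear MDPs with bandit feedback admit $\tilde O(\sqrt K)$ regret in polynomial time. The algorithm chooses feature vectors rather than policies, and uses prices to make an optimistic planner produce them.

We do not claim that the exponents of $d$ and $H$ are optimal, and the running time is a large polynomial. Part of the dependence on $d$ and $H$ comes from treating an episode as one bandit round in dimension $dH$, which ignores per-step losses even when they are visible. It would be interesting to use that feedback to find the optimal dependence on both parameters.

## A Proof of Lemma 2

Let $\omega(t)=t^2/(2+2t)$ for $t\ge0$. This function is increasing. We use the elementary inequality $s-1-\ln s\ge\omega(|s-1|)$ for $s>0$.

**Optimality conditions.** Let $(y_*,A_*)$ be an exact minimizer. Change coordinates by $u\mapsto A_*^{-1}(u-y_*)$, and put $G'=A_*G$. An ellipsoid $(y',A')$ becomes $x+S\mathbb B$. Here $x=A_*^{-1}(y'-y_*)$, and $S\succ0$ has the same singular values as $A_*^{-1}A'$. Its objective exceeds $\Phi(G,\mathcal P)$ by
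$$\mathrm{gap}=\langle G',x\rangle-\ln\det S.$$

The constraints have the form $\|Sn_i\|+\langle n_i,x\rangle\le h_i$, with unit normals $n_i$. They are convex and strictly feasible, and $(0,I)$ is optimal. The KKT conditions give multipliers $\lambda_i\ge0$, supported on constraints with $h_i=1$, such that
$$\sum_i\lambda_in_in_i^\top=I,\qquad G'=-\sum_i\lambda_in_i.$$
All sums below run over this support. Taking traces gives $\sum_i\lambda_i=D$. Cauchy–Schwarz then gives $\|G'\|\le\sqrt D$.

**Growth of the objective.** For a feasible pair $(x,S)$, put $s_i=1-\langle n_i,x\rangle$. Then $s_i\ge n_i^\top Sn_i>0$, and
$$\mathrm{gap}=\sum_i\lambda_i(s_i-1)-\ln\det S.$$
By Jensen's inequality,
$$\ln\det S=\sum_i\lambda_i\,n_i^\top(\ln S)\,n_i\le\sum_i\lambda_i\ln s_i.$$
Therefore $\mathrm{gap}\ge\sum_i\lambda_i\langle n_i,x\rangle^2/(2+2\|x\|)=\omega(\|x\|)$. Also $\sum_i\lambda_is_i\ge\operatorname{tr}S$, so $\mathrm{gap}\ge\operatorname{tr}S-D-\ln\det S\ge\omega(\|S-I\|)$. Together,
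$$\mathrm{gap}\ge\max\big\{\omega(\|x\|),\ \omega(\|S-I\|)\big\}.\tag{10}$$

Let $\zeta=1/(20\sqrt K)$. A near-optimal pair has gap at most $\zeta^2/4\le\omega(\zeta)$. By (10), $\|A_*^{-1}(y-y_*)\|\le\zeta$, and the singular values of $A_*^{-1}A$ lie in $[1-\zeta,1+\zeta]$.

**Part (a).** Let $t=\|A_*g\|$, so that $t\le\frac{20}{19}\|Ag\|\le\frac14$. For all $s\ge0$ we have $\omega(s)\ge\frac14\min\{s^2,s\}$, and hence $\omega(s)-ts\ge-t^2$. By (10),
$$\Phi(G+g,\mathcal P)\ge\Phi(G,\mathcal P)+\langle g,y_*\rangle-t^2\ge\Phi(G,\mathcal P)+\langle g,y\rangle-t\zeta-t^2.$$
Finally, $t\zeta+t^2\le\frac32t^2+\frac12\zeta^2\le2\|Ag\|^2+1/K$.

**Part (b).** Let $x=A_*^{-1}(u-y_*)$ and $t_i=\langle n_i,x\rangle$. Since $u\in\mathcal P$ we have $t_i\le1$, so $|t_i|\le2-t_i$. Hence
$$\|x\|^2=\sum_i\lambda_it_i^2\le\|x\|\sum_i\lambda_i(2-t_i)=\|x\|\big(2D+\langle G',x\rangle\big).$$
Thus $\langle G,u-y_*\rangle\ge\|x\|-2D$. The claim follows from $|\langle G,y-y_*\rangle|\le\zeta\sqrt D$ and $\|x\|\ge(1-\zeta)\|A^{-1}(u-y)\|-\zeta$.

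**Part (c).** We have $\|AG\|\le(1+\zeta)\|G'\|\le2\sqrt D$.

**Part (d).** In the new coordinates, the omitted point has norm at most $\zeta+(1+\zeta)/2<3/5$. By (10), a feasible ellipsoid with gap below $\omega(1/5)=1/60$ has $\|x\|<1/5$ and $S\succ\frac45I$. It therefore contains the omitted point and cannot lie in $\mathcal P'$. ∎

## B Proof of Lemma 4

We follow the covering argument of [JYWJ20]. There is nothing to prove for $h=H$. For the other steps it suffices to control the scalar functions $U_{h+1}(\cdot)$ and $\langle x,F_{h+1}(\cdot)\rangle$, for all unit vectors $x$. Let $\mathcal F$ be the class of all such functions, over all steps, all prices and all data sets of at most $K$ episodes. Each of them takes values in $[0,2]$ or in $[-1,1]$.

**Parametrization.** Before projection, $F_h(s,a)$ equals $Y\phi(s,a)$ for a matrix $Y$ with $\|Y\|\le1+K$. Writing $\phi=\phi(s,a)$, we get
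$$\langle x,F_h(s,a)\rangle=\frac{\langle p_1,\phi\rangle}{\max\{1,\|\phi\|_{B_1}\}},\qquad\langle w,F_h(s,a)\rangle=\frac{\langle p_2,\phi\rangle}{\max\{1,\|\phi\|_{B_1}\}},$$
$$U_h(s,a)=\mathrm{clip}_{[0,2]}\big(\|\phi\|_{B_2}+\langle p_3,\phi\rangle\big).$$
Here $p_1=Y^\top x$, $p_2=Y^\top w$, $\|p_3\|\le2K$, $B_1=Y^\top Y/R_h^2$ and $B_2=4\beta^2\Lambda_h^{-1}$. So each function in $\mathcal F$ is determined by its type and by at most $5d^2$ real parameters. Each parameter is at most $4HK^2+4\beta^2$ in absolute value.

**Covering.** Changing every parameter by at most $\epsilon\le1$ changes each linear form by at most $\sqrt d\,\epsilon$, and each $\|\phi\|_{B_i}$ by at most $\sqrt{d\epsilon}$. The three displayed functions, and hence $Q_h$, change by $O(K\sqrt{d\epsilon})$. A change of $\Delta$ in $Q_h$ moves the softmax distribution by at most $2\Delta/\tau$ in $\ell_1$. So the function of the state changes by $O(K\sqrt{d\epsilon}/\tau)$.

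It follows that $\mathcal F$ has a $(1/K)$-cover $\mathcal F_0\subseteq\mathcal F$ in the supremum norm with
$$\ln|\mathcal F_0|=O\big(d^2\ln(2dHKm\beta)\big).$$

**Concentration.** For $f\in\mathcal F$, let $\xi_j(f)$ be $f(s'_j)$ minus its expectation under $T_h$ at the state and action that preceded $s'_j$. Apply Lemma 1(a) to each step $h$ and each $f\in\mathcal F_0$, with failure probability $\delta/(2H|\mathcal F_0|)$. Replacing $f$ by a function within $1/K$ of it changes $\sum_j\phi_j\xi_j(f)$ by a vector of norm at most $2$. So with probability $1-\delta/2$, for all episodes, all steps and all $f\in\mathcal F$,
$$\Big\|\sum_{j<k}\phi_j\xi_j(f)\Big\|_{\Lambda_h^{-1}}=O\Big(d\sqrt{\ln(2dHKm\beta/\delta)}\Big).$$

By Assumption 3.1,
$$(\hat T_h-T_h)f(s,a)=\phi(s,a)^\top\Lambda_h^{-1}\Big(\sum_{j<k}\phi_j\xi_j(f)-\int f\,d\nu_h\Big),$$
and $\|\int f\,d\nu_h\|\le2\sqrt d$. By Cauchy–Schwarz, the error is at most $n_h(s,a)\cdot O\big(d\sqrt{\ln(2dHKm\beta/\delta)}\big)$. This is at most $\beta n_h(s,a)$ when $C_0$ is large enough. Taking the supremum over unit vectors $x$ gives the bound for $F_{h+1}$. ∎
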